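\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\Ma}{\mathsf{M}}
\newcommand{\Rey}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dd}{div}
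\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stability and instability of 3D out-flowing compressible\\ viscous fluid beyond small boundary velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations outside the unit ball of $\R^3$, where gas leaves through the sphere at a constant speed $|u_b|$. Huang and Nishibata proved that the spherically symmetric stationary solution is stable under small non-spherical $H^3$-perturbations if $|u_b|$ is small, in particular small compared with the viscosity. We show that the stationary solution exists for every $|u_b|$, and describe its stability in terms of the Mach number $\Ma$ and the Reynolds number $\Rey$. It is asymptotically stable under small $H^2$-perturbations for \emph{every} $\Rey$ if $\Ma$ is small, and throughout the subsonic range if $\Rey$ is large. However, the restriction on $u_b$ cannot be removed altogether. As $\Rey\to0$ there is a sharp, explicit threshold $\Lambda_*$: the solution is stable for $\Ma\Rey<\Lambda_*$, and it is linearly and nonlinearly unstable for $\Ma\Rey>\Lambda_*$, through a mode which breaks the spherical symmetry.
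\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\{x\in\R^3 : |x|>1\}$, $r=|x|$ and $e_r=x/r$. The density $\rho>0$ and the velocity $u$ of an isentropic viscous gas in $\Omega$ satisfy
\begin{subequations}\label{ns}
\begin{gather}
\p_t\rho+\dd(\rho u)=0,\\
\rho(\p_tu+u\cdot\nabla u)+\nabla P(\rho)=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dd u .
\end{gather}
\end{subequations}
Here $P(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma\ge1$, and the constant viscosities obey $\mu>0$ and $2\mu+3\lambda\ge0$. The outflow problem consists of \eqref{ns}, initial data $(\rho_0,u_0)$, and the conditions
\begin{equation}\label{bdry}
u|_{\p\Omega}=u_be_r,\quad u_b<0,\qquad \lim_{|x|\to\infty}(\rho,u)=(\rho_+,0),\quad\rho_+>0 .
\end{equation}
Put $\nu=2\mu+\lambda$ and $c_+=\sqrt{P'(\rho_+)}$. After scaling, the problem depends only on $\gamma$ and on
\[
\kappa=\frac{\mu}{\nu}\in\Big(0,\frac34\Big],\qquad \Ma=\frac{|u_b|}{c_+},\qquad \Rey=\frac{\rho_+|u_b|}{\nu}.
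\]
We call $\Ma$ the Mach number and $\Rey$ the Reynolds number.

\subsection{Spherically symmetric stationary solution}

A stationary solution of the form $\tr=\tr(r)$, $\tu=-w(r)e_r$ solves
\begin{equation}\label{st}
(r^2\tr w)'=0,\qquad \tr ww'+P(\tr)'=\nu\theta',\qquad w(1)=|u_b|,\qquad (\tr,w)(\infty)=(\rho_+,0),
\end{equation}
where $\theta=\dd\tu$. Hashimoto and Matsumura \cite{HM} solved \eqref{st} for small $|u_b|$. In Appendix \ref{app:st} we prove that no smallness is needed.

\begin{lemma}\label{lem:exist}
For every $u_b<0$, problem \eqref{st} has exactly one classical solution with $\tr>0$.
\end{lemma}

\subsection{Main theorems}

We call $(\tr,\tu)$ \emph{asymptotically stable} if there are $\ep_0,C>0$ with the following property. Whenever $(\rho_0-\tr,u_0-\tu)\in H^2\times(H^2\cap H^1_0)$ has norm $E_0\le\ep_0$, problem \eqref{ns}--\eqref{bdry} has a unique global solution with $(\rho-\tr,u-\tu)\in C([0,\infty);H^2)$ and
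\begin{gather*}
\sup_{t\ge0}\|(\rho-\tr,u-\tu)\|_{H^2}^2+\int_0^\infty\big\{\|\nabla(\rho-\tr)\|_{H^1}^2+\|\nabla(u-\tu)\|_{H^2}^2\big\}\,dt\le CE_0^2,\\
\lim_{t\to\infty}\sup_{x\in\Omega}|(\rho-\tr,u-\tu)(t,x)|=0 .
\end{gather*}
The constants $\ep_0$ and $C$ may depend on all the parameters. Define
\[
\Ma_*=\sqrt{\frac2{\gamma+1}},\qquad
\Lambda_*=3\bigg\{\Gamma\Big(\frac43\Big)\,\frac{2+3\kappa}{5(2+\kappa)}\bigg\}^{-3/2}.
\]
By Bernoulli's law, $\Ma_*$ is the Mach number at which the inviscid stationary flow becomes sonic on $\p\Omega$.

\begin{theorem}\label{thm:stab}
For every $\delta>0$ there is $\ep=\ep(\gamma,\kappa,\delta)>0$ such that $(\tr,\tu)$ is asymptotically stable in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\Ma\le\ep$, and $\Rey>0$ is arbitrary;
\item $\Ma\le\Ma_*-\delta$ and $\Rey\ge1/\ep$;
\item $\Rey\le\ep$ and $\Ma\Rey\le\Lambda_*-\delta$.
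\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:inst}
For every $\delta>0$ there is $\ep=\ep(\gamma,\kappa,\delta)>0$ such that the following holds if $\Rey\le\ep$ and $\Ma\Rey\ge\Lambda_*+\delta$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item The linearized equations have a smooth $L^2$-solution of the form $e^{zt}U(x)$, whose angular dependence is that of a spherical harmonic of degree one, with
\[
z=(1+o(1))\,|u_b|\,\Rey^3\big\{\Lambda_*^{-2}-(\Ma\Rey)^{-2}\big\}>0\qquad(\Rey\to0).
\]
\item The solution $(\tr,\tu)$ is nonlinearly unstable. That is, there are $\ep_*>0$ and smooth initial data, arbitrarily close to $(\tr,\tu)$ in $H^3$ and satisfying the compatibility conditions $u=u_be_r$ and $\p_tu=0$ on $\{t=0\}\times\p\Omega$, whose solutions satisfy $\|(\rho-\tr,u-\tu)(T)\|_{L^2}\ge\ep_*$ at some time $T$.
\item If also $\Ma\Rey\le1/\delta$, then $(\tr,\tu)$ is asymptotically stable under spherically symmetric perturbations.
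\end{enumerate}
\end{theorem}

Huang and Nishibata \cite{HN} proved stability under small $H^3$-perturbations when $|u_b|$ is small. Their energy estimate requires, among other things, $\rho_+|u_b|\le\mu/36$, so that for a given gas the admissible speeds shrink to zero with the viscosity. Theorem \ref{thm:stab}(i) removes the restriction on the Reynolds number. Part (ii) covers profiles whose density varies by an amount of order one, and part (iii) covers flows of large Mach number. Smallness of the perturbation is needed only in $H^2$.

The natural conjecture is that $(\tr,\tu)$ is stable for all $u_b<0$. Theorem \ref{thm:inst} disproves it, and shows that the constant in Theorem \ref{thm:stab}(iii) is optimal. Note that $\Ma\Rey=\rho_+u_b^2/(\nu c_+)$. Thus for a fixed gas with $\nu/(\rho_+c_+)$ large, stability is first lost at $|u_b|\approx(\Lambda_*\nu c_+/\rho_+)^{1/2}$. The mechanism is the following feedback. Suppose that the incoming gas is denser on one side of the ball. Its additional inertia acts as a net force pointing to that side. The force drives a slowly decaying viscous flow, which compresses the gas far away on the same side. If the pressure is too weak to relax this compression, the compressed gas is carried to the sphere and reinforces the asymmetry.

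Two limitations should be stated. We do not decide stability when $\Ma$ and $\Rey$ are both of order one, nor when $\Ma\ge\Ma_*$ and $\Rey$ is not small; for such parameters Theorem \ref{thm:red} only reduces the question to ordinary differential equations. Moreover the numbers $\ep$ above are obtained by compactness and are not explicit.

\paragraph{Related results.}
The energy method for small solutions in exterior domains with the no-slip condition is due to Matsumura and Nishida \cite{MN}. Stationary outflows of small amplitude are stable on the half line (Kawashima, Nishibata and Zhu \cite{KNZ}), in the half space (Kagei and Kawashima \cite{KK}) and in perturbed half spaces (Suzuki and Zhang \cite{SZ}). Kang, Kim and Lee \cite{KKL} recently treated weak planar shocks with outflow under $H^2$-perturbations.

For the exterior of a ball, the stationary solution of \cite{HM} is stable under small spherically symmetric perturbations by Hashimoto, Nishibata and Sugizaki \cite{HNS}, and under large ones by Huang and Nishibata \cite{HNr}. Its inviscid limit is studied in \cite{HM2}, and the inflow problem in \cite{HHN}. Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} proved that, for a hard-sphere pressure law, every finite energy weak solution converges to it. We refer to \cite{MS} for an account of the heat-conductive case. The stability theorems of \cite{HNS,HNr,FGS,HN} all assume that $|u_b|$ is small, and the closest to ours is \cite{HN}. For incompressible flow, the stability of planar exterior flows with nonzero flux was proved under smallness conditions by Guillod \cite{Gu} and Higaki \cite{Hi}.

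We use several known ideas. The damping of the normal derivative of the density comes from \cite{MN}, and is also central in \cite{HN}. The passage from the spectrum to space-time estimates follows Kato's theory of smooth perturbations \cite{Ka}, and the passage from linear to nonlinear instability is the argument of Guo and Strauss \cite{GS}. The acoustic energy in Section \ref{ssec:high} is the one used by Moncrief \cite{Mo} for inviscid spherical accretion. The quantity $q$ in Section \ref{sec:low} is the effective viscous flux, as in Hoff \cite{Ho}.

\paragraph{Outline of the paper.}
Section \ref{sec:apriori} shows, for every $u_b<0$, that stability is decided by the modes of the linearized problem. Since the gas leaves the domain, the continuity equation controls the boundary values of the second derivatives of the density. This replaces the tangential and Stokes estimates of \cite{MN,HN}. Section \ref{sec:sub} excludes modes for subsonic flows. When $\Rey$ is large, the relative energy does not decrease, because the converging flow amplifies tangential velocities; we use instead a pointwise monotonicity property of the vorticity. Section \ref{sec:low} computes the feedback described above and completes the proofs. The stationary solution is treated in the appendix.

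\paragraph{Notations.}
\begin{enumerate}[itemsep=0pt]
\item $\|\cdot\|$ and $\|\cdot\|_k$ are the norms of $L^2(\Omega)$ and $H^k(\Omega)$. For functions of $r$, $\int$ means $\int_1^\infty dr$, a prime means $d/dr$, and $|f|_2^2=\int|f|^2$.
\item For a vector field $\psi$ we write $\psi_r=\psi\cdot e_r$ and $\psi_\tau=\psi-\psi_re_r$.
\item We use freely Hardy's inequality $\|v/r\|\le2\|\nabla v\|$ and the Sobolev inequalities $\|v\|_{L^6}\le C\|\nabla v\|$ and $\|v\|_{L^\infty}\le C\|\nabla v\|_1$, for $v$ vanishing at infinity. We also use the elliptic estimate $\|\nabla^2\psi\|_k\le C(\|L\psi\|_k+\|\nabla\psi\|)$ for $\psi|_{\p\Omega}=0$; see \cite{MN}.
\item In arguments along a sequence we suppress its index, and pass to subsequences without comment.
\end{enumerate}

\section{A-priori estimates}\label{sec:apriori}

\subsection{Reformulation and energy norm \texorpdfstring{$N(T)$}{N(T)}}

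Let $m=r^2\tr w$ be the constant mass flux. From now on we measure density in units of $\rho_+$ and velocity in units of $m/\rho_+$. This does not change $\gamma$ and $\kappa$, and it gives
\begin{equation}\label{scale}
\rho_+=1,\qquad r^2\tr w=1,\qquad c_+=\frac1{\tr(1)\Ma},\qquad \nu=\frac1{\tr(1)\Rey}.
\end{equation}
Put $c^2=P'(\tr)$ and $b=\tr'/\tr$. Then $\theta=wb$ and $-w'=\theta+2w/r$. The next lemma is proved in Appendix \ref{app:st}.

\begin{lemma}\label{lem:st}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item We have $\theta>0$, $\theta'<0$, $\tr<1$ and $c^2\tr'+\nu|\theta'|=r^{-2}|w'|$. Moreover $\theta^{(j)}=O(r^{-7-j})$ for each $j\ge0$.
\item If $\nu\ge1$, then, with an absolute constant $C$,
\[
\tr\ge1/C,\qquad r(1-\tr)+r^2b+r^3|b'|\le C/\nu,\qquad c^2\tr'+\nu|\theta'|\le Cr^{-5}.
\]
\item If $\Ma\le\Ma_*-\delta$, there are $M_0<1$ and $C$, depending only on $\gamma$ and $\delta$, such that
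\[
w\le M_0c,\qquad \tr\ge1/C,\qquad r^5b+r^6|b'|+r^8|\theta'|\le Cc_+^{-2}.
\]
\end{enumerate}
\end{lemma}

In the rest of this section the parameters are arbitrary but fixed. Let $\sigma=\log(\rho/\tr)$, $\psi=u-\tu$ and $U=(\sigma,\psi)$. For small perturbations, the Sobolev norms of $\sigma$ and $\rho-\tr$ are equivalent. The equations become
\begin{subequations}\label{pert}
\begin{gather}
\p_t\sigma+u\cdot\nabla\sigma+\dd\psi+b\psi_r=0,\label{pert1}\\
\rho\,\p_t\psi-L\psi=-\nabla\{P(\rho)-P(\tr)\}-\rho(u\cdot\nabla\psi+\psi\cdot\nabla\tu)-(\rho-\tr)\tu\cdot\nabla\tu,\label{pert2}
\end{gather}
\end{subequations}
with $\psi|_{\p\Omega}=0$. We write them as $\p_tU=\cA U+F(U)$, where
\begin{gather*}
\cA U=\cA^\circ U-\big(0,\ \tr^{-1}\nu\theta'\sigma e_r\big),\\
\cA^\circ U=-\big(\tu\cdot\nabla\sigma+\dd\psi+b\psi_r,\ \ \tu\cdot\nabla\psi+\psi\cdot\nabla\tu+\nabla(c^2\sigma)-\tr^{-1}L\psi\big).
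\end{gather*}
For $|\sigma|\le1$ we have $|F|\le C|U|(|\nabla U|+|\nabla^2\psi|+|\sigma|/r)$. Define
\[
\cD=\|\nabla\sigma\|_1^2+\|\nabla\psi\|_2^2+\|\p_t\psi\|_1^2,\qquad N(T)^2=\sup_{0\le t\le T}\|U(t)\|_2^2+\int_0^T\cD\,dt .
\]
By the Hardy and Sobolev inequalities,
\begin{equation}\label{F}
\|F(U)\|\le C\min\{\cD,\|U\|_2^2\}.
\end{equation}
Let $X(T)$ be the set of $U\in C([0,T];H^2\times(H^2\cap H^1_0))$ with $N(T)<\infty$.

\begin{lemma}\label{lem:local}
There are $\ep_1,T_1,C>0$ such that, if $U_0\in H^2\times(H^2\cap H_0^1)$ and $\|U_0\|_2\le\ep_1$, then \eqref{pert} has a unique solution in $X(T_1)$, and $N(T_1)\le C\|U_0\|_2$.
\end{lemma}

This is the standard local theory; see \cite{VZ,KKloc}. Given $\psi$, the backward characteristics of $\tu+\psi$ stay in $\Omega$, so \eqref{pert1} determines $\sigma$ without a boundary condition. Then \eqref{pert2} is a parabolic Dirichlet problem for the next iterate. For small $T_1$ the iteration is bounded in $X(T_1)$ and contracts in $L^\infty(0,T_1;L^2)$. The size of $u_b$ plays no role.

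\subsection{\texorpdfstring{$L^2$}{L2}-estimate}

We consider $\cA$ and $\cA^\circ$ on complex $L^2\times L^2$, with the domain $D(\cA)=\{U\in L^2\times H_0^1:\cA U\in L^2\times L^2\}$. Set
\[
\delta_0=\min\Big\{\frac{c(1)^2}2,\ \frac{\mu}{(1+2\sup rb)^2}\Big\},\qquad k_1=\frac{\sup(r^5\nu\theta')^2}{2\delta_0},
\]
and use the equivalent inner product given by $\langle U,U\rangle=\int_\Omega\tr\{(c^2-\delta_0r^{-3})|\sigma|^2+|\psi|^2\}\,dx$.

\begin{lemma}\label{lem:energy}
For $U\in D(\cA)$,
\begin{align}
\re\langle\cA^\circ U,U\rangle+\frac\mu2\|\nabla\psi\|^2+\delta_0\|r^{-3}\sigma\|^2&\le\|r^{-3/2}\psi_\tau\|^2-2\|r^{-3/2}\psi_r\|^2,\label{E0}\\
\re\langle\cA U,U\rangle+\frac\mu2\|\nabla\psi\|^2+\frac{\delta_0}2\|r^{-3}\sigma\|^2&\le\|r^{-3/2}\psi_\tau\|^2+(k_1-2)\|r^{-3/2}\psi_r\|^2.\label{E}
\end{align}
Both $\cA$ and $\cA^\circ$ generate $C_0$-semigroups.
\end{lemma}

\begin{proof}
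Since $\tr\tu=-r^{-2}e_r$, integration by parts gives
\begin{align*}
-\re\langle\cA^\circ U,U\rangle={}&\frac12\int_{\p\Omega}(c^2-\delta_0)|\sigma|^2+\frac12\int_\Omega r^{-2}\{(c^2)'+3\delta_0r^{-4}\}|\sigma|^2+\mu\|\curl\psi\|^2+\nu\|\dd\psi\|^2\\
&+\int_\Omega\{\tr|w'||\psi_r|^2-r^{-3}|\psi_\tau|^2\}-\delta_0\re\int_\Omega r^{-3}\bar\sigma\dd(\tr\psi).
\end{align*}
Here $(c^2)'\ge0$, $\tr|w'|\ge2r^{-3}$ and $\|\curl\psi\|^2+\|\dd\psi\|^2=\|\nabla\psi\|^2$. By Hardy's inequality $\|\dd(\tr\psi)\|\le(1+2\sup rb)\|\nabla\psi\|$, so the last integral contributes at most $\frac{\delta_0}2\|r^{-3}\sigma\|^2+\frac\mu2\|\nabla\psi\|^2$ in modulus. This proves \eqref{E0}. Young's inequality for $\int_\Omega\nu\theta'\sigma\bar\psi_r$ then gives \eqref{E}.

For large real $z$, the first component of the resolvent equation is solved for $\sigma$ by integrating along rays from infinity, and the resulting map $\psi\mapsto\sigma$ has norm $O(1/z)$ from $H_0^1$ to $L^2$. The second component is then a coercive problem in $H^1_0$. The Lumer--Phillips theorem applies.
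\end{proof}

\subsection{Damping estimates for \texorpdfstring{$\p_r\sigma$}{the radial derivative}}

Let $Y$ be a real spherical harmonic of degree $\ell$, normalized in $L^2(S^2)$ and extended as a function of $x/r$. Put $n=\ell(\ell+1)$. The space $L^2\times L^2$ is the orthogonal sum of the following \emph{sectors}, which reduce $\cA$ and $\cA^\circ$:
\[
\text{poloidal: }\ U=\big(\sigma(r)Y,\ f(r)Ye_r+G(r)\nabla Y\big),\qquad\quad \text{toroidal: }\ U=\big(0,\ v(r)\,e_r\times\nabla Y\big).
\]
For $\ell=0$ only the first occurs, with $G=0$; it consists of the spherically symmetric functions. The Cartesian components of $\psi$ are combinations of harmonics of degree at least $\ell-1$. With Hardy's inequality, this gives $(\ell-\frac12)^2\|\psi/r\|^2\le\|\nabla\psi\|^2$, and hence
\begin{equation}\label{poinc}
(\ell+1)\|\psi/r\|\le4\|\nabla\psi\|.
\end{equation}

Let $\re z\ge0$. We call $U$ \emph{admissible} if it lies in one sector and
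\[
\sigma\in H^1,\qquad \psi/r\in L^2,\qquad\nabla\psi\in H^1,\qquad z\psi\in L^2,\qquad\psi|_{\p\Omega}=0 .
\]
A \emph{mode} with exponent $z$ is a nonzero admissible solution of $zU=\cA U$. For $z\ne0$ this is an eigenfunction. For $z=0$ we allow $\psi\notin L^2$, and terms carrying the factor $z$ or $\re z$ are then read as zero. In the integrations by parts below, the terms at infinity are at most $r$ times an integrable function of $r$, so they vanish along a sequence of radii. In particular \eqref{E0} and \eqref{E} hold for admissible solutions.

Put
\[
\xi=1-1/r,\qquad\Phi=\xi/\mu,\qquad\text{so that }\ \Phi'=\tr w/\mu .
\]
A toroidal mode would satisfy $(e^\Phi v')'=e^\Phi(z\tr/\mu+n/r^2)v$ and $v(1)=0$. Multiplying by $\bar v$ and integrating gives $v=0$. \emph{Thus all modes are poloidal.}

In a poloidal sector define $y=\sigma'$, $D=z-w\,d/dr$, and
\[
d=r^{-2}\{(r^2f)'-nG\},\qquad\zeta=G'-f\quad(\zeta=0\text{ if }\ell=0).
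\]
Then $\|\psi\|^2=|rf|_2^2+n|G|_2^2$, $\|\dd\psi\|=|rd|_2$ and $\|\curl\psi\|^2=n|\zeta|_2^2$. The equation
\begin{equation}\label{res}
(z-\cA^\circ)U=(0,\mathbf g/\tr),\qquad\mathbf g=gYe_r+g_\tau\nabla Y,
\end{equation}
reads
\begin{subequations}\label{ode}
\begin{align}
D\sigma+d+bf&=0,\label{C}\\
\tr\{Df+|w'|f+(c^2\sigma)'\}&=\nu d'+\mu nr^{-2}\zeta+g,\label{R}\\
\tr\{DG+c^2\sigma\}&=\nu d+\mu\zeta'+g_\tau\qquad(\ell\ge1),\label{T}
\end{align}
\end{subequations}
with $f(1)=G(1)=0$. Modes correspond to $g=-\nu\theta'\sigma$ and $g_\tau=0$.

Differentiating \eqref{C} gives $Dy+|w'|y=-(d+bf)'$. We use this to eliminate $d'$ from \eqref{R}:
\begin{equation}\label{Y}
\nu(Dy+|w'|y)+\tr(Df+|w'|f)+\tr c^2y=J:=\mu nr^{-2}\zeta-\nu(bf)'-\tr(c^2)'\sigma+g .
\end{equation}
Equivalently, $h=\nu y+\tr f$ satisfies
\begin{equation}\label{h}
(z+\ta)h-(wh)'=J+\tr(\ta-\theta)f,\qquad\ta:=\tr c^2/\nu .
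\end{equation}

\begin{lemma}\label{lem:damp}
A poloidal solution $U\in D(\cA)$ of \eqref{res} with $\re z\ge0$ and $\mathbf g\in L^2$ is admissible. A mode with $z\ne0$ belongs to $H^k$ for every $k$. Every admissible poloidal solution of \eqref{res} with $\mathbf g\in L^2$ satisfies
\begin{multline}\label{vir}
|rcy|_2^2+\frac\nu2|wy|^2(1)+\nu\int\Big(\frac{r^2\re z}{\tr}+\frac2{r\tr^2}\Big)|y|^2\\
=\re\int(r^2f)'\,\overline{(d+bf)}+\re\int r^2\bar y\,\Big\{\frac J{\tr}-(2\re z+2|w'|-\theta)f\Big\}.
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{C}, $wh\in L^2(r^2dr)$. In the variable $\int_1^r ds/w$, whose differential is $\tr r^2dr$, equation \eqref{h} has constant speed and a damping coefficient at least $\ta(1)>0$. Since $h$ grows at most polynomially, it is given by integration from infinity against an exponentially decaying kernel. The right side of \eqref{h} is in $L^2(r^2dr)$, and so is $h$ by Young's inequality. Thus $\sigma\in H^1$, and $\psi\in H^2$ by ellipticity. For a mode, the same argument applied to the derivatives of \eqref{h} gives all higher derivatives by induction.

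For \eqref{vir}, multiply \eqref{Y} by $r^2\bar y/\tr$ and integrate. The terms with $\nu$ give those on the left, because $r^2w=1/\tr$ and $|w'|/w=b+2/r$. For the terms with $f$, use
\[
\int r^2(Df)\bar y=\int r^2f\{(2\re z-\theta)\bar y-\overline{Dy}\},\qquad -Dy=|w'|y+(d+bf)',
\]
and integrate by parts once more.
\end{proof}

\subsection{Estimates for the linearized flow}

Write $Q(U)=\|\nabla\psi\|^2+\|r^{-3}\sigma\|^2$.

\begin{proposition}\label{prop:lin}
Let $\beta\ge0$, and suppose that there is no mode with $\re z\ge\beta$. Then $U(t)=e^{t\cA}U_0$ satisfies
\[
\sup_{t\ge0}e^{-2\beta t}\|U(t)\|^2+\int_0^\infty e^{-2\beta t}Q(U(t))\,dt\le C\|U_0\|^2 .
\]
The same holds within the spherically symmetric sector if the hypothesis holds in that sector.
\end{proposition}

\begin{proof}
Let $\cB U=r^{-3/2}\psi$, $\cB^*p=(0,r^{-3/2}p/\tr)$, $k_0=1+k_1$ and $\cA_0=\cA-k_0\cB^*\cB$. By \eqref{E} we have $\re\langle\cA_0U,U\rangle\le-Q(U)/C$. Hence $\cA_0$ generates a contraction semigroup, and
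\begin{equation}\label{smooth}
\int_0^\infty\|\cB e^{t\cA_0}U_0\|^2dt\le C\|U_0\|^2 .
\end{equation}
For $\re z>0$ the operator $T(z)=k_0\cB(z-\cA_0)^{-1}\cB^*$ is analytic in $z$. It is compact, because a bound on $\|\nabla\psi\|$ gives compactness of $r^{-3/2}\psi$ in $L^2$. We claim that
\begin{equation}\label{BS}
\|p\|\le C\|(1-T(z))p\|\qquad\text{for all }\re z>\beta .
\end{equation}

Otherwise there is a sequence $(z,p)$ with $\|p\|=1$ and $p-T(z)p\to0$. Then $U=(z-\cA_0)^{-1}\cB^*p$ satisfies
\[
(z-\cA)U=\cB^*(p-T(z)p)\to0,\qquad k_0\|\cB U\|\to1,\qquad \re z\,\|U\|^2+Q(U)\le C .
\]
So $\cB U$ converges strongly to a nonzero limit. The momentum equation bounds $z\psi$ in $H^{-1}_{\loc}$, so $z$ is bounded, and we may assume that it converges.

Project onto a sector in which the limit of $\psi$ is nonzero. In this sector $\|\nabla\sigma\|\le C$: this is trivial in the toroidal case, and follows from \eqref{vir} and Hardy's inequality in the poloidal case. The continuity equation now gives $\|z\sigma\|\le C$, and the momentum equation gives $\|z\tr\psi-L\psi\|\le C$. Testing the last expression with $z\psi$ and using $\re z\ge0$, we get $\|z\psi\|+\|L\psi\|\le C$.

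The weak limit is therefore a nonzero solution of $zU=\cA U$ with $\re z\ge\beta$. It has all the properties of a mode, except possibly $\sigma\in L^2$ when $z=0$. In that case
\[
\nabla(\tr c^2\sigma)=L\psi+O\big(r^{-2}|\nabla\psi|+r^{-3}|\psi|+r^{-5}|\sigma|\big),
\]
and the right side is a bounded functional on $C_c^\infty(\Omega)^3$ for the norm $\|\nabla\cdot\|$. A function with such a gradient lies in $L^2$ up to a constant \cite[Section III.5]{Ga}. The constant is zero since $\sigma\in L^6$. So the limit is a mode, and this contradiction proves \eqref{BS}.

By the Fredholm alternative, $(1-T(z))^{-1}$ is analytic and bounded in $\re z>\beta$. For large $\re z$, the Laplace transform of $k_0\cB e^{t\cA}U_0$ equals $(1-T(z))^{-1}k_0\cB(z-\cA_0)^{-1}U_0$. The Paley--Wiener theorem and \eqref{smooth} give $\int_0^\infty e^{-2\beta t}\|\cB e^{t\cA}U_0\|^2dt\le C\|U_0\|^2$. Now integrate \eqref{E} in time with the weight $e^{-2\beta t}$.
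\end{proof}

\subsection{Estimates for higher derivatives}

Define $N_0(T)^2=\sup_{0\le t\le T}\|U\|^2+\int_0^TQ(U)\,dt$.

\begin{proposition}\label{prop:high}
There are $\ep_2,C>0$, independent of $T$, such that every solution $U\in X(T)$ of \eqref{pert} with $N(T)\le\ep_2$ satisfies $N(T)\le C\{\|U_0\|_2+N_0(T)\}$.
\end{proposition}

\begin{proof}
Write $N=N(T)$ and $\tn v=\int_0^T\|v\|^2dt$. Call a quantity \emph{negligible} if, for every $\epsilon>0$, it is at most
\[
\epsilon N^2+C_\epsilon\{\|U_0\|_2^2+N_0(T)^2+N^3\}.
\]
It suffices to show that $N^2$ is negligible. By interpolation, $\tn{\nabla\psi}$ and $\tn{\nabla^2\psi}$ are negligible. The energy identities below are justified by the usual regularization: difference quotients in time for \eqref{pert2}, and Friedrichs' commutator lemma for \eqref{pert1}. The latter also defines the boundary traces, as $\p\Omega$ is noncharacteristic.

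\emph{Step 1: first derivatives.} The equations give
\begin{equation}\label{dt}
\|\p_t\sigma\|\le C\|\nabla U\|,\qquad\|\p_t\psi\|\le C(\|\nabla\sigma\|+\|\nabla\psi\|_1).
\end{equation}
Multiply the second component of $\p_tU=\cA U+F$ by $\nabla\sigma$, and use the identity $-\int_\Omega\p_t\psi\cdot\nabla\sigma=\frac d{dt}\int_\Omega\sigma\dd\psi-\int_\Omega\p_t\sigma\dd\psi$. This yields
\[
\|c\nabla\sigma\|^2\le\frac d{dt}\int_\Omega\sigma\dd\psi+C\|\nabla U\|(\|\nabla\psi\|_1+\|r^{-3}\sigma\|)+CN\cD .
\]
Hence $\tn{\nabla\sigma}$ is negligible. By \eqref{dt}, so is $\tn{\p_tU}$.

\emph{Step 2: the temporal derivative.} Differentiate \eqref{pert2} in $t$ and multiply by $\p_t\psi$, which vanishes on $\p\Omega$. For small $N$ we obtain
\[
\frac d{dt}\int_\Omega\rho|\p_t\psi|^2+\mu\|\nabla\p_t\psi\|^2\le C\|\p_tU\|^2 .
\]
So $\sup_t\|\p_t\psi\|^2+\tn{\nabla\p_t\psi}$ is negligible.

\emph{Step 3: boundary values of the density.} Apply $\nabla^j$, $j=1,2$, to \eqref{pert1} and multiply by $\nabla^j\sigma$. The transport term produces $\frac12w(1)\int_{\p\Omega}|\nabla^j\sigma|^2$, with the good sign. The other terms are at most $C\cD$. Also $\|\sigma\|_{L^2(\p\Omega)}\le C\|\nabla\sigma\|$. Therefore
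\begin{equation}\label{trace}
\sup_t\|\nabla\sigma\|_1^2+\int_0^T\|\sigma\|_{H^2(\p\Omega)}^2dt\le C\|U_0\|_2^2+C\int_0^T\cD\,dt .
\end{equation}
Interpolating between $H^2(\p\Omega)$ and $L^2(\p\Omega)$, we see that $\int_0^T\|\sigma\|_{H^{3/2}(\p\Omega)}^2dt$ is negligible.

\emph{Step 4: second derivatives of the density.} The divergence of \eqref{pert2} reads $\nu\Delta\dd\psi=\tr c^2\Delta\sigma+R_1$. Inserting this in the Laplacian of \eqref{pert1}, we find that $v=\Delta\sigma$ solves
\[
\p_tv+u\cdot\nabla v+\ta v=-2\nabla\tu:\nabla^2\sigma+R_2 .
\]
The linear terms of $R_1$ and $R_2$ are bounded by $C(|\nabla\p_t\psi|+|\p_t\psi|+|\nabla^2\psi|+|\nabla U|+|U|/r)$, and the nonlinear ones have $L^2$-norm at most $CN\cD^{1/2}$. Thus $\tn{R_2}$ is negligible. Multiply by $Wv$ with $W=e^{-k/r}$, where $k>0$ is to be chosen. The boundary term again has the good sign, and
\[
\int_0^T\!\!\int_\Omega W\Big(\ta+\frac{kw}{2r^2}\Big)v^2\le C_1\int_0^T\!\!\int_\Omega Wr^{-3}|\nabla^2\sigma|^2+\text{negligible},
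\]
with $C_1$ independent of $k$. Now apply the elliptic estimate
\begin{equation}\label{lap}
\|\nabla^2p\|\le C\big(\|\Delta p\|+\|\nabla p\|+\|p\|_{H^{3/2}(\p\Omega)}\big)
\end{equation}
to $p=W^{1/2}r^{-3/2}\sigma$. By Steps 1 and 3, the first term on the right above is at most $C_2\int_0^T\!\int_\Omega Wr^{-3}v^2$ plus a negligible quantity, with $C_2$ independent of $k$. Since $\ta\ge\ta(1)>0$, we can fix $k$ so that $2C_2r^{-3}\le\ta+kw/(2r^2)$ for all $r\ge1$. Then $\tn{\Delta\sigma}$ is negligible, and so is $\tn{\nabla^2\sigma}$ by \eqref{lap}.

\emph{Step 5: conclusion.} The elliptic estimate for \eqref{pert2} gives
\[
\|\nabla^2\psi\|_j\le C(\|\p_t\psi\|_j+\|\nabla U\|_j),\qquad j=0,1 .
\]
The case $j=1$ shows that $\int_0^T\cD\,dt$ is negligible. By \eqref{trace}, so is $\sup_t\|\sigma\|_2^2$. The case $j=0$, Step 2 and interpolation give the same for $\sup_t\|\psi\|_2^2$.
\end{proof}

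\subsection{Reduction to the modes}

\begin{theorem}\label{thm:red}
Let $u_b<0$ be arbitrary.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If there is no mode, then $(\tr,\tu)$ is asymptotically stable. If there is no mode with $\ell=0$, then it is asymptotically stable under spherically symmetric perturbations.
\item If there is a mode with $\re z>0$, then the conclusion of Theorem \ref{thm:inst}\textup{(ii)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Duhamel's formula, Proposition \ref{prop:lin} with $\beta=0$, Minkowski's inequality and \eqref{F} give
\[
N_0(T)\le C\|U_0\|+C\int_0^T\|F\|\,dt\le C\|U_0\|+CN(T)^2 .
\]
By Proposition \ref{prop:high}, $N(T)\le C\|U_0\|_2$ as long as $N(T)$ is small. Lemma \ref{lem:local} and continuation yield a global solution with this bound. The function $\|\nabla U\|^2$ and its time derivative are bounded by $C\cD$, which is integrable. So $\|\nabla U\|\to0$, and $\|U\|_{L^\infty}^2\le C\|\nabla U\|\|\nabla U\|_1\to0$. Spherical symmetry is preserved by uniqueness, which gives the second assertion.

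(b) Let $s>0$ be the supremum of $\re z$ over all modes. It is finite by \eqref{E}. Choose a mode $U_1$ with exponent $z_1$ such that $a:=\re z_1>s/2$, and fix $\beta\in(s,2a)$. If $z_1$ is real, take $U_1$ real. Then $\|\re(e^{z_1t}U_1)\|$ is comparable with $e^{at}$, and $\|e^{t\cA}\|\le Ce^{\beta t}$ by Proposition \ref{prop:lin}.

For small $\tau>0$, the data $\tau\re U_1$ satisfy $\psi=0$ and $\p_t\psi=O(\tau^2)$ on $\p\Omega$. Add to $\psi$ a field $\frac12(r-1)^2\chi(r)\mathbf a(x/r)$, where $\chi$ is a cut-off equal to $1$ near $r=1$. On $\p\Omega$ this changes only the term $L\psi$, by $\mu\mathbf a+(\mu+\lambda)\mathbf a_re_r$. So a smooth $\mathbf a=O(\tau^2)$ makes $\p_t\psi$ vanish there. Call the resulting data $U_0$. By Lemma \ref{lem:damp}, $\|U_0\|_3\le C\tau$.

Suppose that $N(t)\le k\tau e^{at}$ on $[0,T]$ and $\tau e^{aT}\le\ep_3$, where $\ep_3$ is small depending on $k\ge1$. Since $\beta<2a$, Duhamel's formula and \eqref{F} give
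\[
\|U(t)-\tau\re(e^{z_1t}U_1)\|\le Ck^2(\tau e^{at})^2 .
\]
Hence $\|U(t)\|$ is comparable with $\tau e^{at}$, with constants independent of $k$. Use $Q(U)\le\epsilon\cD+C_\epsilon\|U\|^2$ in Proposition \ref{prop:high}. It follows that $N(t)\le C_0\tau e^{at}$, with $C_0$ independent of $k$. Taking $k>C_0$, we can continue the solution until $\tau e^{aT}=\ep_3$. At that time $\|U(T)\|\ge\ep_3/C$, independently of $\tau$.
\end{proof}

\section{Absence of modes for subsonic flows}\label{sec:sub}

In this section $\Ma\le\Ma_*-\delta$, and constants depend only on $\gamma$, $\kappa$, $\delta$ and an upper bound for $\nu$. Note that $c_+\ge1$, and that $c$ is comparable with $c_+$. We consider a sequence of parameters, each having a mode, such that either $\nu\to0$, or $\nu$ is bounded and $c_+\to\infty$. In both cases $\delta_0\ge\mu/C$ and $k_1\le C\nu c_+^{-4}\to0$, by Lemma \ref{lem:st}(c). So \eqref{E} gives
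\begin{equation}\label{Esub}
\re z\,\|\psi\|^2+\mu\|\nabla\psi\|^2+\mu\|r^{-3}\sigma\|^2\le C\|r^{-3/2}\psi_\tau\|^2 .
\end{equation}
Together with \eqref{poinc}, this implies
\begin{equation}\label{range}
\ell\ge1,\qquad\re z\le C,\qquad\mu n\le C .
\end{equation}

\subsection{The vorticity equation}

Divide \eqref{R} and \eqref{T} by $\tr$, and subtract the first from the derivative of the second. For a mode we get
\begin{equation}\label{V}
\cL\zeta:=z\zeta-\Big(w\zeta+\frac\mu\tr\zeta'\Big)'+\frac{\mu n}{\tr r^2}\zeta=\frac\nu\tr(\theta'\sigma-bd).
\end{equation}

\begin{lemma}\label{lem:mono}
Let $v\not\equiv0$ solve $(pv')'=qv$ on $[1,\infty)$, where $p>0$ and $\re q\ge0$. If $\liminf_{r\to\infty}|v|=0$, then $|v|$ is strictly decreasing.
\end{lemma}

\begin{proof}
We have $\{p(|v|^2)'\}'=2p|v'|^2+2\re q\,|v|^2\ge0$. If $(|v|^2)'\ge0$ at some point, then $|v|$ is nondecreasing beyond that point. It must then vanish on a half line, which is impossible.
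\end{proof}

\begin{lemma}\label{lem:vort}
Let $\re z\ge0$, $n\ge2$ and $\mu\le1$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $r^{5/2}S_1$ and $rS_2$ lie in $L^2(1,\infty)$, then the problem $\cL\eta=S_1+S_2'$, $\eta(1)=0$ has a unique solution in $L^2(1,\infty)$, and
\[
|r^{-1/2}\eta|_2+\sqrt{\mu n}\,|\eta|_2\le C\big(|r^{5/2}S_1|_2+\mu^{-1/2}|rS_2|_2\big).
\]
\item If $\zeta_0\in L^2(1,\infty)$ and $\cL\zeta_0=0$, then
\begin{equation}\label{kato}
\mu|\zeta_0|'+r^{-2}|\zeta_0|\le0,\qquad\int_1^3e^{(r-1)/(6\mu)}|\zeta_0|^2dr\le2|\zeta_0|_2^2,\qquad|\xi\zeta_0|_2\le C\mu|\zeta_0|_2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cL\zeta_0=0$, then $v=e^\Phi\zeta_0$ solves $(\mu e^{-\Phi}v'/\tr)'=e^{-\Phi}\{z+\mu n/(\tr r^2)\}v$. By Lemma \ref{lem:mono}, $e^\Phi|\zeta_0|$ is nonincreasing. This is the first inequality of \eqref{kato}, and it also gives uniqueness in (a). The second inequality follows by comparing $r$ with $s=(r+1)/2$, since $\Phi(r)-\Phi(s)\ge(r-1)/(12\mu)$ for $r\le3$.

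If $\eta$ vanishes at both ends of a bounded interval $[1,r_1]$, then, using $(r/\tr)'\le1/\tr$,
\[
\re\int_1^{r_1}r^2\bar\eta\,\cL\eta\,dr\ge\int_1^{r_1}\Big\{2rw|\eta|^2+\frac\mu\tr\big(r^2|\eta'|^2+(n-1)|\eta|^2\big)\Big\}dr .
\]
Hence the Dirichlet problem on $[1,r_1]$ is solvable, with the bound stated in (a). Let $r_1\to\infty$.

Finally, let $\chi=0$ on $[1,2]$ and $\chi=1$ on $[3,\infty)$. Then $\cL(\chi\zeta_0)=S_1+S_2'$, where $S_1,S_2$ are supported in $[2,3]$ and bounded by $C|\zeta_0|$. By (a) and the second inequality of \eqref{kato}, the $L^2(3,\infty)$-norm of $\zeta_0$ is at most $C\mu^{-1}e^{-1/(12\mu)}|\zeta_0|_2$. This and the second inequality give the third.
\end{proof}

\subsection{Large Reynolds number}\label{ssec:high}

\begin{proposition}\label{prop:highRe}
If $\Ma\le\Ma_*-\delta$ and $\nu\le\nu_0(\gamma,\kappa,\delta)$, there is no mode.
\end{proposition}

\begin{proof}
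Suppose that there is a sequence of modes with $\nu\to0$. Define
\begin{gather*}
A^2=|rd|_2^2+|rcy|_2^2+\mu^{-1}\big\{|c\sigma|^2(1)+\re z\,\|\psi\|^2\big\},\\
Z_0=c_+^{-1}\big|r^{-1}(|f|+c|\sigma|)\big|_2,\qquad Z=\mu n|\zeta|_2+Z_0+\sqrt\mu\,A .
\end{gather*}
The main point is to prove $A\le CZ$. We use Lemma \ref{lem:st}(c) and \eqref{range} throughout.

\emph{Step 1: the vorticity is concentrated near the boundary.} Put $\varpi=\nu b/\tr$. By \eqref{C}, the right side of \eqref{V} equals $\nu\theta'\sigma/\tr+\varpi(D\sigma+bf)$. Hence $\cL(\zeta-\varpi\sigma)=S_1+S_2'$, where
\[
S_1=\Big\{\frac{\nu\theta'}{\tr}+(w\varpi)'-\frac{\mu n\varpi}{\tr r^2}\Big\}\sigma+\varpi bf,\qquad S_2=\frac\mu\tr(\varpi\sigma)' .
\]
We have $|r^{5/2}S_1|_2+|\varpi\sigma|_2\le C\mu Z_0$ and $|rS_2|_2\le C\mu^2(A+Z_0)$. Let $\eta$ be given by Lemma \ref{lem:vort}(a), and set $\zeta_1=\varpi\sigma+\eta$ and $\zeta_0=\zeta-\zeta_1$. Then $\cL\zeta_0=0$, and
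\begin{equation}\label{z1}
|r^{-1/2}\zeta_1|_2\le C\mu Z,\qquad n|\zeta_1|_2\le C\sqrt{\mu n}\,Z\le CZ .
\end{equation}
In particular $\mu n|\zeta_0|_2\le CZ$, and \eqref{kato} gives
\begin{equation}\label{z0}
n|\xi\zeta_0|_2+n|(\mu+\xi)\zeta|_2\le CZ .
\end{equation}

\emph{Step 2: the velocity.} From $r^2d=(r^2f)'-nG$ and $G'=f+\zeta$,
\[
\re\int G\bar d=-\re\int(f+\zeta)\bar f+2\re\int\frac{G\bar f}r-n\Big|\frac Gr\Big|_2^2
\le-\frac13|f|_2^2-\Big(n-\frac32\Big)\Big|\frac Gr\Big|_2^2+\int|\zeta||f| .
\]
Hardy's inequalities at $r=1$ and at infinity give $|f/\xi|_2\le C|rf'|_2$. So $n\int|\zeta||f|\le CZ|rf'|_2$ by \eqref{z0}. Moreover $|rf'|_2^2+2|f|_2^2=|r^{-1}(r^2f)'|_2^2$, so that $|rf'|_2\le|rd|_2+n|G/r|_2$. As $n\ge2$, we conclude that
\begin{gather}
n|G/r|_2+\sqrt n\,|f|_2+|rf'|_2\le C(A+Z),\label{dc1}\\
\re\int(r^2f)'\bar d=|rd|_2^2+n\re\int G\bar d\le|rd|_2^2+CZ(A+Z).\label{dc2}
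\end{gather}

\emph{Step 3: the acoustic energy.} Introduce the perturbations of the mass flux and of the Bernoulli function,
\[
j=\tr(f-w\sigma),\qquad B=c^2\sigma-wf .
\]
Then \eqref{ode} becomes
\begin{equation}\label{jB}
\begin{gathered}
z\tr r^2\sigma+(r^2j)'=n\tr G,\qquad
\tr(zf+B')=\nu d'+\mu nr^{-2}\zeta-\nu\theta'\sigma,\\
\tr(zG+B-w\zeta)=\nu d+\mu\zeta' .
\end{gathered}
\end{equation}
Multiply these equations by $\bar B$, $r^2\bar j/\tr$ and $n\bar G$ respectively. Adding, integrating and taking real parts gives
\begin{equation}\label{mon}
\re z\,E+|c\sigma|^2(1)+\nu|rd|_2^2+\mathcal V=-\nu\re\int\frac{\bar\sigma d'}{\tr}-\mu n\re\int w\bar\sigma\zeta-\nu\re\int r^2\theta'\sigma\frac{\bar j}{\tr},
\end{equation}
where
\begin{gather*}
E=\int\tr\big\{r^2\big(c^2|\sigma|^2+|f|^2-2w\re\sigma\bar f\big)+n|G|^2\big\}\ge\frac{\|\psi\|^2}C,\\
\mathcal V=n\int\big\{\mu|\zeta|^2-r^{-2}\re\zeta\bar G\big\}.
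\end{gather*}

The two terms of $\mathcal V$ may be of the same size, and the first inequality of \eqref{kato} compares them with the exact constant. Since $G(1)=0$ and $|G'|\le|\zeta|+|f|$,
\[
\int r^{-2}|\zeta_0||G|\le-\mu\int|\zeta_0|'|G|\le\mu\int|\zeta_0|(|\zeta|+|f|)\le\mu\int\big\{|\zeta|^2+|\zeta_1||\zeta|+|\zeta_0||f|\big\}.
\]
Using $1=r^{-1}+\xi$ and \eqref{z1}--\eqref{dc1}, we obtain
\[
-\mathcal V\le n\Big|\frac{\zeta_1}r\Big|_2\Big|\frac Gr\Big|_2+\mu n\Big\{\Big|\frac{\zeta_1}r\Big|_2|\zeta|_2+|\zeta_1|_2|\xi\zeta|_2+|\xi\zeta_0|_2\Big|\frac f\xi\Big|_2\Big\}\le C\mu Z(A+Z).
\]

We turn to the right side of \eqref{mon}. Its last term is at most $C\mu Z_0^2$. For the second, write $\sigma=\sigma(1)+(\sigma-\sigma(1))$ and note that $\int r^{-2}(\mu+\xi)^{-2}\le1/\mu$. By Hardy's inequality and \eqref{z0},
\[
\mu n\int w|\sigma||\zeta|\le C\mu n\big\{\mu^{-1/2}|\sigma(1)|\,|(\mu+\xi)\zeta|_2+|y|_2|\xi\zeta|_2\big\}\le C\mu ZA .
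\]
In the first term we integrate by parts, and use $1/\tr=r^2w$ and $d(1)=-z\sigma(1)+(wy)(1)$. It is at most
\[
\nu\big(w^2|y||\sigma|\big)(1)+\nu M_0|rd|_2|rcy|_2+C\mu Z_0A .
\]

Next we use \eqref{vir}. By \eqref{dc1} and \eqref{dc2}, its first term on the right is at most $|rd|_2^2+CZ(A+Z)$. In its second term, the contribution of $\mu n\zeta$ is at most $C\mu n|\zeta|_2A$, and that of $\nu(bf)'$ is at most $C\mu A(A+Z)$. The contribution of $\re z\,f$ is at most $C\sqrt\mu\,A^2$, because $\re z\le C$. The remaining ones are at most $CZ_0A$. Thus
\begin{equation}\label{vir2}
|rcy|_2^2+\frac\nu2|wy|^2(1)\le|rd|_2^2+CZ(A+Z).
\end{equation}
Add $\nu/2$ times \eqref{vir2} to \eqref{mon}, and use $\nu w^2|y||\sigma|\le\frac{\nu^2}4|wy|^2+|w\sigma|^2$ at $r=1$. The result is
\[
\re z\,E+(1-M_0^2)|c\sigma|^2(1)+\frac\nu2(1-M_0)\big(|rd|_2^2+|rcy|_2^2\big)\le C\mu Z(A+Z).
\]
Hence $A\le CZ$. For small $\mu$ this means
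\begin{equation}\label{key}
A\le C(\mu n|\zeta|_2+Z_0).
\end{equation}

\emph{Step 4: the lower order term.} Normalize the modes by $A+\mu n|\zeta|_2+Z_0=1$. We claim that $Z_0\to0$. By \eqref{dc1} and Hardy's inequality, $|f|_2+|c\sigma|_2\le C$. This proves the claim if $c_+\to\infty$.

So let $c_+$ converge. We may assume that the profiles converge in $C^1_{\loc}[1,\infty)$ and that $f$ and $\sigma$ converge locally uniformly. The limits vanish at $r=1$, since $|\sigma(1)|\le C\sqrt\mu$. It suffices to show that they vanish identically. By \eqref{z0}, $\mu n\zeta\to0$ in $L^2_{\loc}(1,\infty)$.

If $|z|\to\infty$, then \eqref{C} and \eqref{R} bound $z\sigma$ and $z\tr f$ in $H^{-1}_{\loc}$, so both limits are zero. Otherwise $z$ converges, and the limits satisfy $zf+B'=0$ with $B(1)=0$. If $n\to\infty$, then $f=0$ in the limit by \eqref{dc1}. Hence $B=0$ and $\sigma=0$.

There remains the case of constant $n$. By \eqref{z1} and the first two inequalities of \eqref{kato}, $\zeta\to0$ in $L^2_{\loc}(1,\infty)$. The limit of \eqref{jB} is
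\[
z\tr r^2\sigma+(r^2j)'=n\tr G,\qquad zf+B'=0,\qquad zG+B=0,\qquad G'=f,
\]
with $f,G/r\in L^2$. The map $(f,\sigma)\mapsto(j,B)$ is invertible because $w<c$. If $z\ne0$, then $(j,B)$ solves a linear first order system with zero data at $r=1$, and so it vanishes. If $z=0$, then $B=0$, and $(pG')'=n\tr G$ with $G'(1)=0$ and $p=r^2\tr(1-w^2/c^2)$. Multiplying by $r^{-2}\bar G$ gives
\[
n\int\frac{\tr|G|^2}{r^2}=-\int\frac p{r^2}\Big(|G'|^2-\frac2r\re G'\bar G\Big)\le\int\frac{\tr|G|^2}{r^2}.
\]
So $G=0$, and then $f=\sigma=0$. The claim is proved.

\emph{Step 5: conclusion.} By \eqref{key} and Step 4, $\mu n|\zeta|_2\ge1/C$. Then \eqref{Esub} and \eqref{dc1} give
\[
\frac1{C\mu n}\le\mu n|\zeta|_2^2\le\mu\|\nabla\psi\|^2\le Cn\Big|\frac Gr\Big|_2^2\le\frac Cn ,
\]
which is impossible as $\mu\to0$.
\end{proof}

\subsection{Small Mach number}

We first show that the incompressible sink flow has no poloidal mode at any Reynolds number. The last step of the proof is a continuous form of the Enestr\"om--Kakeya argument.

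\begin{lemma}\label{lem:inc}
Let $\mu>0$, $\ell\ge1$, $\re z\ge0$, $\tr=1$ and $w=r^{-2}$. If $\zeta\in L^2(1,\infty)$, $\cL\zeta=0$ and $\int r^{-\ell}\zeta=0$, then $\zeta=0$.
\end{lemma}

\begin{proof}
Suppose that $\zeta\ne0$. The function $v=e^\Phi\zeta$ lies in $H^2(1,\infty)$ and solves
\[
(e^{-\Phi}v')'=e^{-\Phi}(z/\mu+n/r^2)v .
\]
For $z=0$ this equation has a regular singular point at infinity, with exponents $-\ell$ and $\ell+1$. Let $v_0\sim r^{-\ell}$ be its decaying solution, which is positive by Lemma \ref{lem:mono}. If $z=0$, then $v$ is a multiple of $v_0$, so $\int r^{-\ell}\zeta\ne0$.

Let $z\ne0$, and set $H=r^{-\ell}/v_0$ and $p=e^\Phi/v_0^2$. Then $(H'/p)'=\ell\Phi'e^{-\Phi}v_0r^{-\ell-1}>0$, and $H'/p\to0$ at infinity. Hence $H$ is positive and decreasing. The Wronskian $W=e^{-\Phi}(v_0'v-v_0v')$ tends to zero at infinity and satisfies
\[
W'=-\frac z\mu v_0\zeta,\qquad(pW')'=\frac z\mu\,pW .
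\]
By Lemma \ref{lem:mono}, $|W|$ is strictly decreasing. Therefore
\[
\frac{|z|}\mu\Big|\int r^{-\ell}\zeta\Big|=\Big|H(1)W(1)+\int H'W\Big|\ge|W(1)|\Big\{H(1)-\int|H'|\Big\}=|W(1)|>0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:lowMa}
There is no sequence of parameters with $c_+\to\infty$ and $\nu\to\nu_\infty\in(0,\infty)$, each of which has a mode.
\end{proposition}

\begin{proof}
Along such a sequence $\Ma\to0$: indeed $\tr(1)$ is bounded below by \eqref{vbound} in the appendix, and \eqref{scale} applies. By \eqref{range} we may take $\ell\ge1$ constant. Normalize by $\|r^{-3/2}\psi\|=1$. Then \eqref{Esub} bounds $Q(U)$ and $\re z\,\|\psi\|^2$, and \eqref{vir} gives $|rcy|_2\le C$. Thus $\sigma\to0$ in $H^1_{\loc}$. The pair $(f,G)$ converges, locally uniformly and weakly in $H^1_{\loc}$, to a nonzero limit with $f(1)=G(1)=0$ and $f,G/r,\zeta\in L^2$. Also $\tr\to1$ in $C^1$, and the right side of \eqref{V} tends to zero in $L^2_{\loc}$.

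Suppose that $z$ converges. In the limit, $d=0$ by \eqref{C}, and $\cL\zeta=0$. The function $\chi=r^2f$ satisfies $\chi'=nG$, and therefore
\[
\chi''-nr^{-2}\chi=n\zeta,\qquad\chi(1)=\chi'(1)=0 .
\]
Multiplying by $r^{-\ell}$ and integrating gives $\int r^{-\ell}\zeta=0$. Lemma \ref{lem:inc} yields $\zeta=0$. Then $\chi=0$ and $G=0$, a contradiction.

Suppose that $|z|\to\infty$. Dividing \eqref{V} by $z$ shows that $\zeta=0$ in the limit, so $f=G'$. Dividing \eqref{T} by $z$ shows that $c_+^2\sigma/z\to-G$ in the sense of distributions. By \eqref{C},
\[
d=\frac{z^2}{c_+^2}\Big(-\frac{c_+^2\sigma}z\Big)+o(1).
\]
If $|z|/c_+\to\infty$, it follows that $G=0$. If $z^2/c_+^2\to k$, then $(r^2G')'-nG=kr^2G$ with $G(1)=G'(1)=0$, so again $G=0$. Either way the limit is zero, a contradiction.
\end{proof}

\section{Modes at small Reynolds number}\label{sec:low}

\subsection{Response of the density to a force}

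In this section $\nu\to\infty$, and $\alpha=c_+^2/\nu$. Let $\cX$ be the space of functions of $r$ with the norm $|\eta|_\cX=|r^{-2}\eta|_2$. For $\eta\in\cX$ we study admissible poloidal solutions of \eqref{res} with
\begin{equation}\label{force}
g=-\nu\theta'\eta,\qquad g_\tau=0 .
\end{equation}
Modes are the nonzero solutions with $\sigma=\eta$.

The following functions are the components $f$ and $G$, for $\ell=1$, of the solution of $L\psi=0$ which vanishes on $\p\Omega$ and tends to a constant vector at infinity:
\[
V=1-\frac3{(2+\kappa)r}+\frac{1-\kappa}{(2+\kappa)r^3},\qquad W=r-\frac{3(1+\kappa)}{2(2+\kappa)}-\frac{1-\kappa}{2(2+\kappa)r^2}.
\]
Define a bounded functional on $\cX$ and a scalar factor by
\[
I(\eta)=\int2r^{-3}V\eta,\qquad\varkappa(z)=\frac{\Gamma(4/3)}{\nu\{9(z+\alpha)\}^{1/3}},
\]
with the principal branch. Direct integration gives
\begin{equation}\label{gain}
I(1)=\frac{2+3\kappa}{5(2+\kappa)},\qquad I(1)\varkappa(z)=\big\{\Lambda_*^2\nu^3(z+\alpha)\big\}^{-1/3}.
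\end{equation}

\begin{proposition}\label{prop:resp}
Fix $\delta_1>0$. Consider any sequence of admissible solutions of \eqref{res}, \eqref{force} with
\[
\nu\to\infty,\qquad\re z\ge0,\qquad\re z+\alpha\ge\delta_1\nu^{-3},\qquad\text{and}\quad\alpha\ge\delta_1\nu^{-3}\ \text{ if }\ell=0 .
\]
Then
\[
|\sigma-\varkappa(z)I(\eta)|_\cX=o(1)|\eta|_\cX\quad\text{if }\ell=1,\qquad\qquad|\sigma|_\cX=o(1)|\eta|_\cX\quad\text{if }\ell\ne1 .
\]
\end{proposition}

\begin{proof}
Constants depend only on $\gamma,\kappa,\delta_1$, and we use Lemma \ref{lem:st}(b) throughout. Since $\varkappa$ is bounded, it suffices to show that the left sides tend to zero under the normalization $|\eta|_\cX+|\sigma|_\cX=1$. We then have
\begin{equation}\label{g}
|r^3g|_2+|r^3c^2\tr'\sigma|_2+|r^3(c^2)'\sigma|_2\le C .
\end{equation}
For large $\mu$, the right side of \eqref{E0} is at most $\frac\mu4\|\nabla\psi\|^2$. Also $\delta_0\ge\nu\min\{\alpha,1\}/C$. So \eqref{E0} and \eqref{poinc} give
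\begin{equation}\label{Elow}
\re z\,\|\psi\|^2+\nu\|\nabla\psi\|^2+\nu\min\{\alpha,1\}|\sigma|_\cX^2\le\frac C{\nu(\ell+1)^2}.
\end{equation}
In particular,
\begin{equation}\label{vel}
\sup r^{1/2}|f|+|f|_2+|rf'|_2+|rd|_2+(\ell+1)\big(|G'|_2+|G/r|_2\big)\le C/\nu,\qquad\mu n|\zeta|_2\le C .
\end{equation}

Integrate \eqref{h} from infinity:
\[
|wh|(r)\le\int_r^\infty\exp\Big(-\int_r^s\frac\ta w\Big)\,\big|J+\tr(\ta-\theta)f\big|\,ds .
\]
The term with $\ta f$ contributes at most $\sup_{s\ge r}w|f|$. The term with $\zeta$ contributes at most $Cr^{-3/2}$. The others contribute at most $Cr^{-5/2}$, by \eqref{g} and \eqref{vel}. Hence
\begin{equation}\label{y}
|y|\le C\nu^{-1}r^{1/2}\quad(\ell\ge1),\qquad\qquad|y|\le C\nu^{-1}r^{-1/2}\quad(\ell=0).
\end{equation}
Passing to subsequences, we distinguish three cases.

\emph{Case 1: $\ell=0$.} Here $|r^{5/2}J|_2\le C$. So \eqref{vir} gives
\[
c_+^2|ry|_2^2+\nu\re z\,|ry|_2^2+\nu|r^{-1/2}y|_2^2\le C\big\{\nu^{-2}+|r^{-1/2}y|_2+\re z\,|rf|_2|ry|_2\big\}.
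\]
By Young's inequality and \eqref{Elow}, $c_+^2|ry|_2^2\le C/\nu$. Since $c_+^2\ge\delta_1\nu^{-2}$, we get $|\sigma(r)|\le r^{-1/2}|ry|_2\le C\nu^{-1/4}$ for $r\ge\nu^{3/2}$. By \eqref{y} the same bound holds for $r\le\nu^{3/2}$.

\emph{Case 2: $\ell\ge1$ and $\max\{\alpha,|z|\}\ge\nu^{-7/4}$.} Here $\varkappa\to0$, and we must show that $|\sigma|_\cX\to0$. If $\alpha\ge\nu^{-7/4}$, this follows from \eqref{Elow}. Otherwise put $r_1=\nu^{7/12}$, so that $|z|\ge r_1^{-3}$. From $z\sigma=wy-d-bf$, \eqref{vel} and \eqref{y},
\[
\int_{r_1}^\infty|\sigma|^2dr\le Cr_1^4\nu^{-2}.
\]
Thus the region $r\ge r_1$ contributes $O(1/\nu)$ to $|\sigma|_\cX$. Moreover $|\sigma|\le Cr_1^{3/2}/\nu=C\nu^{-1/8}$ at some point of $[r_1,2r_1]$. By \eqref{y}, this bound extends to $[1,r_1]$.

\emph{Case 3: $\ell\ge1$ and $\alpha,|z|\le\nu^{-7/4}$.} We proceed in three steps.

\emph{Step 1: the effective flux.} Put $q=\nu d-\tr c^2\sigma$. Equations \eqref{R} and \eqref{T} become
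\begin{equation}\label{q}
q'+\mu nr^{-2}\zeta=\cF_1:=\tr(Df+|w'|f)-c^2\tr'\sigma-g,\qquad q+\mu\zeta'=\cF_2:=\tr DG .
\end{equation}
They are diagonalized by $q_-=q+(\ell+1)\mu\zeta/r$ and $q_+=q-\ell\mu\zeta/r$:
\[
(r^{\ell+1}q_-)'=r^{\ell+1}\Big(\cF_1+\frac{\ell+1}r\cF_2\Big),\qquad(r^{-\ell}q_+)'=r^{-\ell}\Big(\cF_1-\frac\ell r\cF_2\Big).
\]
Split each bracket into the terms without $z$ and the terms with $z$. By \eqref{g} and \eqref{vel}, it has the form $\cF_a+\cF_b$ with
\[
|r^3\cF_a|_2\le C,\qquad|\cF_b|_2\le C|z|/\nu\le C\nu^{-11/4}.
\]
The functions $q$ and $q_-$ are bounded in $L^2(1,2)$, so $|q_-(r_0)|\le C$ at some $r_0\in[1,2]$. Integrate the equation for $q_-$ from $r_0$, and that for $q_+$ from infinity. With $e(r)=r^{-5/2}+\nu^{-11/4}r^{1/2}$, the Cauchy--Schwarz inequality gives, for $r\ge2$,
\[
q_+=O(e),\qquad q_-=3q_0r^{-2}+O(e).
\]
Here $q_0=0$ for $\ell\ge2$. For $\ell=1$, we have $3q_0=r_0^2q_-(r_0)+\int_{r_0}^\infty s^2\cF_a\,ds$, which is bounded. Since $(2\ell+1)q=\ell q_-+(\ell+1)q_+$, we obtain
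\begin{equation}\label{qas}
q=q_0r^{-2}+O(e),\qquad\text{and for }\ell=1,\quad\mu\zeta=q_0r^{-1}+O(re).
\end{equation}

\emph{Step 2: the density.} Equation \eqref{C} reads $(D+\ta)\sigma=-(q/\nu+bf)$. Therefore
\[
\sigma(r)=-\int_r^\infty e^{-\Theta(r,s)}\Big(\frac q\nu+bf\Big)\tr s^2\,ds,\qquad\Theta(r,s)=\int_r^s(z+\ta)\tr t^2\,dt,
\]
and $\re\Theta\ge(s^3-r^3)/(C\nu^3)$. The interval $s\le2$, the term $bf$ and the error in \eqref{qas} together contribute at most
\[
C\nu^{-1/2}+C\nu^{-3/4}(r+\nu)^{1/2},
\]
which tends to zero in $\cX$. What remains is $-q_0\nu^{-1}\int_r^\infty e^{-\Theta}\tr\,ds$, and this is bounded uniformly in $r$. For fixed $r$ and bounded $s/\nu$,
\[
\Theta(r,s)-(z+\alpha)s^3/3=O\big((|z|+\alpha)(r^3+s^2/\nu)\big)=o(1).
\]
By dominated convergence in the variable $s/\nu$, for fixed $r$,
\[
\frac1\nu\int_r^\infty e^{-\Theta}\tr\,ds=\frac1\nu\int_0^\infty e^{-(z+\alpha)s^3/3}ds+o(1)=3\varkappa(z)+o(1).
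\]
Dominated convergence in $r$ then gives $|\sigma+3q_0\varkappa(z)|_\cX\to0$. This settles $\ell\ge2$.

\emph{Step 3: the value of $q_0$ for $\ell=1$.} We have $V(1)=W(1)=0$ and
\[
(r^2V)'-2W=\frac{3\kappa}{2+\kappa},\qquad W'-V=\frac3{(2+\kappa)r},\qquad d+\frac{2\zeta}r=\Big(f+\frac{2G}r\Big)'.
\]
Fix $r_1\ge2$. Multiply the two equations \eqref{q} by $r^2V$ and $2W$, and integrate over $[1,r_1]$:
\[
\int_1^{r_1}(r^2V\cF_1+2W\cF_2)\,dr=\Big[r^2Vq+2\mu W\zeta-\frac{3\mu}{2+\kappa}\Big(f+\frac{2G}r\Big)\Big]_{r=r_1}+\frac{3\kappa}{2+\kappa}\int_1^{r_1}\tr c^2\sigma\,dr .
\]
The last integral tends to zero, because $c_+^2\le\nu^{-3/4}$. By \eqref{qas} and \eqref{vel}, the bracket equals $3q_0+O(r_1^{-1/2})+o(1)$. On $[1,r_1]$ we have $c^2\tr'\le C\alpha\to0$, so Lemma \ref{lem:st}(a) gives $-\nu\theta'\to2r^{-5}$ uniformly. Hence the left side equals
\[
-\int_1^{r_1}2r^{-3}V\eta\,dr+o(1)=-I(\eta)+O(r_1^{-1/2})+o(1).
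\]
Since $r_1$ is arbitrary, $3q_0=-I(\eta)+o(1)$. With Step 2 this completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

If $\Rey\to0$, then \eqref{scale} and Lemma \ref{lem:st}(b) give
\begin{equation}\label{par}
\nu\to\infty,\qquad\tr(1)\to1,\qquad\nu^3\alpha=(c_+\nu)^2=(1+o(1))(\Ma\Rey)^{-2}.
\end{equation}
For large $\nu$ a mode has $\sigma\ne0$, since otherwise $g=0$, and \eqref{E0} forces $\psi=0$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Theorem \ref{thm:red}(a), it suffices to exclude modes.

(iii) Suppose that there are modes along a sequence with $\Rey\to0$ and $\Ma\Rey\le\Lambda_*-\delta$. Normalize them by $|\sigma|_\cX=1$. By \eqref{par}, Proposition \ref{prop:resp} applies with $\eta=\sigma$. It shows that eventually $\ell=1$, and that $\sigma=\varkappa(z)I(\sigma)+o(1)$ in $\cX$. Thus $I(\sigma)$ stays away from zero, and applying $I$ gives $I(1)\varkappa(z)\to1$. But $|z+\alpha|\ge\alpha$, so \eqref{gain} and \eqref{par} give
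\[
|I(1)\varkappa(z)|\le(1+o(1))(\Ma\Rey/\Lambda_*)^{2/3}.
\]
The right side stays below $1$ by a fixed amount, a contradiction.

(ii) Here $\nu\le C/\Rey$ by \eqref{scale} and Lemma \ref{lem:st}(c). Apply Proposition \ref{prop:highRe}.

(i) Suppose that there are modes along a sequence with $\Ma\to0$. Then $c_+\to\infty$, and we may assume that $\nu$ has a limit in $[0,\infty]$. Proposition \ref{prop:highRe} excludes the limit $0$, and Proposition \ref{prop:lowMa} excludes a finite positive limit. If $\nu\to\infty$, then $\Rey\to0$ and $\Ma\Rey\to0$, which is excluded by the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Consider any sequence with $\Rey\to0$ and $\Ma\Rey\ge\Lambda_*+\delta$. By \eqref{par}, the number
\[
z_*=\Lambda_*^{-2}\nu^{-3}-\alpha
\]
is positive and comparable with $\nu^{-3}$. Fix $\tau\in(0,1)$, and let $z$ range over the real interval $[(1-\tau)z_*,(1+\tau)z_*]$.

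For large $\nu$, the operator $\cA^\circ$ is dissipative by \eqref{E0}, and so generates a contraction semigroup. Hence \eqref{res}, \eqref{force} has a unique solution in a sector with $\ell=1$, and this solution is admissible by Lemma \ref{lem:damp}. The map $\mathcal K(z):\eta\mapsto\sigma$ is a real bounded operator on $\cX$ which depends continuously on $z$. Proposition \ref{prop:resp} holds for all sequences, so it gives
\[
\mathcal K(z)\eta=\varkappa(z)I(\eta)\,1+\mathcal R(z)\eta,\qquad\sup_z\|\mathcal R(z)\|_{\cX\to\cX}\to0 .
\]
Let $\eta_z=(1-\mathcal R(z))^{-1}1$. The real continuous function $z\mapsto\varkappa(z)I(\eta_z)$ equals $I(1)\varkappa(z)+o(1)$ uniformly. By \eqref{gain}, it eventually exceeds $1$ at the left end of the interval and is less than $1$ at the right end. So it equals $1$ at some $z$, and there
\[
\mathcal K(z)\eta_z=1+\mathcal R(z)\eta_z=\eta_z\ne0 .
\]
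We have found a mode with $\ell=1$ and a positive exponent. Since $\tau$ is arbitrary, there is one with $z=(1+o(1))z_*$. The unit of time in \eqref{scale} is $\rho_+/m=(1+o(1))/|u_b|$, so \eqref{par} gives the formula in (i).

Part (ii) now follows from Theorem \ref{thm:red}(b). If $\Ma\Rey\le1/\delta$, then Proposition \ref{prop:resp} with $\eta=\sigma$ excludes modes with $\ell\ne1$ for small $\Rey$. Theorem \ref{thm:red}(a) gives (iii).
\end{proof}

\appendix

\section{Appendix}

\subsection{The stationary solution}\label{app:st}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Here we use the original units. First prescribe the mass flux $m=r^2\tr w>0$ instead of $u_b$. Put $v=1/\tr$, $v_+=1/\rho_+$ and $\vartheta=\theta/m$. The differential equations in \eqref{st} become
\begin{equation}\label{coop}
-v'=r^2\vartheta,\qquad-\nu\vartheta'=\frac{2mv}{r^5}+\frac{m\vartheta}{r^2}-\frac{\gamma Kr^2\vartheta}{mv^{\gamma+1}} .
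\end{equation}
Solve this system for $r\le r_1$ with $(v,\vartheta)(r_1)=(v_+,0)$. As $r$ decreases, $\vartheta$ stays nonnegative and $v$ increases. Dropping the last term of \eqref{coop} and integrating, we get
\begin{equation}\label{vbound}
0\le-\frac{v'}v\le\frac m{2\nu}\,e^{m/\nu}\,r^{-2}.
\end{equation}
So the solution exists on $[1,r_1]$. As $r_1\to\infty$, a subsequence converges to a solution on $[1,\infty)$ which satisfies \eqref{vbound} and $v(\infty)=v_+$.

Write the second equation of \eqref{coop} as
\begin{equation}\label{theta}
\theta'=k\theta-g_0,\qquad\nu k=\frac{\tr c^2}w-\frac m{r^2},\qquad\nu g_0=\frac{2mw}{r^3},
\end{equation}
where $c^2=P'(\tr)$. For any solution with $v(\infty)=v_+$, the function $k$ is comparable with $r^2$ at infinity. Since $v$ is bounded, the exponentially growing homogeneous solution is absent, and
\[
\theta(r)=\int_r^\infty\exp\Big(-\int_r^sk\Big)g_0(s)\,ds .
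\]
Thus $0<\theta\le Cr^{-7}$, and \eqref{vbound} holds for every such solution. Consider two solutions whose fluxes $m_1,m_2$ lie in a compact subset of $(0,\infty)$. The same representation for their difference gives
\[
|\vartheta_1-\vartheta_2|(r)\le Cr^{-7}\Big\{\sup_{s\ge r}|v_1-v_2|+|m_1-m_2|\Big\}.
\]
Integrating $-v'=r^2\vartheta$ and using Gronwall's inequality, we get $\sup|v_1-v_2|\le C|m_1-m_2|$. So the solution is unique for each $m$, and depends continuously on $m$.

For $\vartheta\ge0$, the first right side in \eqref{coop} increases with $\vartheta$, and the second increases with $v$ and with $m$. By the comparison principle for cooperative systems, applied on $[1,r_1]$, the value $v(1)$ is nondecreasing in $m$. Hence $|u_b|=mv(1)$ is a continuous, strictly increasing function of $m$. It tends to $0$ as $m\to0$, and it is at least $mv_+$. It therefore takes every positive value exactly once.
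\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:st}]
Now $m=\rho_+=1$.

(a) Since $\theta>0$, the density increases and $w$ decreases. So $k'>0$ and $g_0'<0$, and \eqref{theta} gives $\theta''>k\theta'$. If $\theta'\ge0$ at some point, then $\theta'>0$ beyond it, which contradicts $0<\theta\to0$. Thus $\theta'<0$, and the stated identity is \eqref{st}.

Assume the decay estimates for the derivatives of order less than $j$. Differentiating \eqref{theta} shows that $\theta^{(j)}$ grows at most polynomially and that $\theta^{(j+1)}=k\theta^{(j)}+O(r^{-5-j})$. Integration from infinity gives $\theta^{(j)}=O(r^{-7-j})$.

(b) The bounds for $\tr$ and $b$ follow from \eqref{vbound}. They give $|w'|\le Cr^{-3}$, so the identity in (a) bounds $c^2\tr'$ and $\nu\theta'$. The bound for $b'$ follows from $b=\theta/w$.

(c) Let $\mathsf h$ be the enthalpy, $\mathsf h'(\rho)=P'(\rho)/\rho$. By (a), $\{w^2/2+\mathsf h(\tr)\}'=\nu\theta'/\tr<0$. Hence
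\[
\mathsf h(1)-\mathsf h(\tr)\le\frac{w^2}2\le\frac{\Ma^2c_+^2}2 .
\]
This bounds $\tr$ from below, and gives $c^2\ge c_+^2(1-\frac{\gamma-1}2\Ma^2)$. Therefore
\[
\frac{w^2}{c^2}\le\frac{\Ma^2}{1-\frac{\gamma-1}2\Ma^2}\le M_0^2<1 .
\]
In particular $k>0$. Put $\theta_0=g_0/k=2w^3/\{r(c^2-w^2)\}$. Since $\theta'=-k(\theta_0-\theta)$ is negative, we have $\theta<\theta_0\le Cc_+^{-2}r^{-7}$. This gives the bound for $b$, and then $|\theta_0'|\le Cc_+^{-2}r^{-8}$. Finally $(\theta_0-\theta)'=k(\theta_0-\theta)+\theta_0'$, and $k$ is increasing, so
\[
|\theta'(r)|\le k(r)\int_r^\infty e^{-k(r)(s-r)}|\theta_0'(s)|\,ds\le Cc_+^{-2}r^{-8}.
\]
The bound for $b'$ follows as in (b).
\end{proof}

\end{document}
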